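\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On splitting the divisors of an integer into equal halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A natural number is a \emph{Zumkeller number} if its divisors can be split into two sets with the same sum. It is a \emph{half-Zumkeller number} if this can be done for its proper divisors. In 2008, Clark, Dalzell, Holliday, Leach, Liatti and Walsh conjectured that every even Zumkeller number is half-Zumkeller. We prove their conjecture. We also show that the Zumkeller numbers and the half-Zumkeller numbers have asymptotic densities, with an error of $O(x(\log\log x)^4/\log x)$ in both counting functions.
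\end{abstract}
\maketitle

\section{Introduction}

Call $n$ a \emph{Zumkeller number} if its divisors can be partitioned into two sets with equal sums, and a \emph{half-Zumkeller number} if its proper divisors can be so partitioned. The number $70$ has both properties:
\[ 70+2=35+14+10+7+5+1,\qquad 35+2=14+10+7+5+1. \]
Every perfect number is a Zumkeller number, and every Zumkeller number satisfies $\sigma(n)\ge 2n$.

An even half-Zumkeller number is always a Zumkeller number, as one sees by writing $n/2=n-n/2$. Clark, Dalzell, Holliday, Leach, Liatti and Walsh \cite{clark} conjectured the converse. Peng and Bhaskara Rao \cite[Conjecture 2]{PR} studied this conjecture at length. They proved it when $\sigma(n)<3n$, and also when $6\mid n$ and $\sigma(n)<10n/3$, and they showed that a counterexample would have to exceed $7.2\cdot 10^9$. Our main result is that there are no counterexamples.

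\begin{thm}\label{thm:half} Every even Zumkeller number is half-Zumkeller.
\end{thm}

When $\sigma(n)<3n$, the divisors $n$ and $n/2$ lie on opposite sides of every equal partition, and the theorem follows at once. When $\sigma(n)\ge 3n$, a new partition may have to be built. If the small prime factors of $n$ form a large enough practical number, this can be done by the method of Stewart \cite{stewart} and Sierpi\'nski \cite{sierpinski}. The hard case is that of a number such as $2b$, where $b$ is abundant and coprime to $6$. The primes dividing $b$ may then be large and irregularly placed, and we must still find a long run of consecutive integers among the sums of distinct divisors.

The closest earlier work on this point concerns pseudoperfect numbers, which are those equal to a sum of distinct proper divisors. Hisamoto \cite{hisamoto} builds such runs out of differences of prime factors in order to show that $n$ is pseudoperfect when $\sigma(n)/n>633$. We also start from additive relations among the prime factors, but we need the argument to work all the way down to $\sigma(n)/n=3$. Any short signed sum of primes doubles the length of the arithmetic progression at our disposal. On the other hand, a set of primes with no short signed sum has a small sum of reciprocals, by a variant of a theorem in the paper of Benkoski and Erd\H{o}s \cite{BE}. Balancing these two facts leaves nine numerical inequalities, which can be checked on a calculator.

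Our second result concerns the distribution of these numbers. The pseudoperfect numbers have an asymptotic density \cite{BE}, but we know of no earlier proof of the corresponding statement for Zumkeller numbers.

\begin{thm}\label{thm:density} There is a constant $\beta>0$ such that, for $x\ge 16$, the number of Zumkeller numbers in $[1,x]$ is
\[ \beta x+O\left(\frac{x(\log\log x)^4}{\log x}\right). \]
The same estimate holds for the half-Zumkeller numbers, with another positive constant in place of $\beta$.
\end{thm}

Theorem \ref{thm:half} is proved in \S\ref{sec:half} and Theorem \ref{thm:density} in \S\ref{sec:density}. In \S\ref{sec:remarks}, we extract from the first proof a sufficient condition for being a Zumkeller number.

\subsection*{Notation} We put $s(n)=\sigma(n)-n$ and $h(n)=\sigma(n)/n$. The number of divisors of $n$ is $\tau(n)$, and its least and greatest prime factors are $P^-(n)$ and $P^+(n)$. A \emph{prefix} of $n$ is a divisor $a$ such that every prime factor of $a$ is smaller than every prime factor of $n/a$.

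We write $\Sigma(a)$ for the set of sums of distinct divisors of $a$, and $\Sigma'(a)$ for the set of sums of distinct proper divisors. Both sets contain $0$. Thus $x$ is a sum of all the proper divisors of $a$, taken with signs $\pm1$, exactly when $(x+s(a))/2\in\Sigma'(a)$. For sets of integers, $X+Y$ is the sumset and $dX=\{dx:x\in X\}$. In \S\ref{sec:half}, the notation $[u,v]$ refers to an interval of integers. Finally,
\[ w(u)=\log\frac{u}{u-1}\qquad(u>1), \]
and the \emph{weight} of a finite set $U$ of primes is $w(U)=\sum_{p\in U}w(p)$.

\section{Proof of Theorem \ref{thm:half}}\label{sec:half}

\subsection{Preliminary lemmas}
The first lemma transfers the problem from $n$ to a prefix of $n$.

\begin{lem}\label{lem:top} Let $a$ be a prefix of a Zumkeller number $n$. There is a signed sum $x=\sum_{d\mid a}\pm d$ such that
\[ |x|\le \sigma(a)\,(h(n/a)-1), \]
and such that $n$ is half-Zumkeller if $(x+s(a))/2\in\Sigma'(a)$. When $a$ is even, $(x+s(a))/2$ is an integer.
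\end{lem}
\begin{proof} Put $c=n/a$. An equal partition of the divisors of $n$ gives a relation $\sum_{d\mid c}x_d\,d=0$ in which each $x_d$ is a signed sum of all the divisors of $a$. Take $x=x_c$. Then $|x|c\le\sigma(a)(\sigma(c)-c)$, which is the stated bound. If $x$ is also a signed sum of all the proper divisors of $a$, then the same relation expresses $0$ as a signed sum of all the divisors of $n$ other than $ac$. For even $a$, we have $x\equiv\sigma(a)\equiv s(a)\pmod 2$.
\end{proof}

Say that $a$ has \emph{mesh at most $G$} if consecutive elements of $\Sigma(a)$ differ by at most $G$, and the same is true of $\Sigma'(a)$. This implies
\begin{equation}\label{eq:def} a-s(a)\le G, \end{equation}
since $s(a)$ and $a$ are consecutive in $\Sigma(a)$ when $s(a)<a$. For a prime $p\nmid a$ and $e\ge1$, we have
\begin{equation}\label{eq:rec} \Sigma(ap^e)=\Sigma(a)+p\,\Sigma(ap^{e-1}),\qquad \Sigma'(ap^e)=\Sigma(a)+p\,\Sigma'(ap^{e-1}). \end{equation}

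\begin{lem}\label{lem:mesh} Suppose that $a$ has mesh at most $G$. Let $p\nmid a$ be prime, and let $e\ge 0$.
\begin{enumerate}
\item If $(p-1)G\le\sigma(a)$, then $ap^e$ has mesh at most $G$.
\item If $(p-1)G>\sigma(a)$, then $ap^e$ has mesh at most
\[ G'=p^eG-\sigma(a)\frac{p^e-1}{p-1}, \]
and
\begin{equation}\label{eq:conserve} h(p^e)\left(1+\frac{G'}{\sigma(ap^e)}\right)=1+\frac{G}{\sigma(a)}. \end{equation}
\end{enumerate}
\end{lem}
\begin{proof} The set $\Sigma(a)$ has least element $0$ and greatest element $\sigma(a)$. So if consecutive elements of a set $Y$ differ by at most $H$, then those of $\Sigma(a)+pY$ differ by at most $\max\{G,\,pH-\sigma(a)\}$. Both mesh bounds now follow from \eqref{eq:rec} by induction on $e$. The identity \eqref{eq:conserve} is a rearrangement of $G'+\sigma(ap^e)=p^e(G+\sigma(a))$.
\end{proof}

For $G=1$, part (i) is the inductive step in the criterion of Stewart and Sierpi\'nski for a number to be practical.

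Call a set of primes \emph{$d$-separated} if the sums over any two different subsets differ by at least $d$. A set of positive integers with distinct subset sums has reciprocal sum less than $2$; see \cite{BE}, where the proof is due to Ryavec, and also \cite{frenkel}. We need the following variant.

\begin{lem}\label{lem:weight} Let $d\ge2$. Let $U$ be a nonempty $d$-separated set of primes, or such a set with one larger prime adjoined.
\begin{enumerate}
\item We have $w(U)\le \frac{17}{8(d-1)}$.
\item If $\min U\ge z$ and the pair $(d,z)$ appears in Table \ref{tab:B}, then $w(U)\le B(d,z)$.
\end{enumerate}
\end{lem}

\begin{table}[ht]
\begin{tabular}{rrll}
$d$&$z$&$g_1,\dots,g_t$&$B(d,z)$\\\hline
5&13&13, 19, 29, 37, 43&0.257\\
5&19&19, 29, 37, 43, 53, 59&0.200\\
5&43&43, 53, 59, 67, 73, 79, 89&0.127\\
5&89&89, 97, 103, 109, 127, 137, 149, 157&0.077\\
8&29&29, 37, 47, 59, 67&0.140\\
8&53&53, 61, 71, 79, 89, 97&0.099\\
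8&101&101, 109, 127, 137, 149, 157, 167&0.062\\
9&13&13, 23, 37, 47&0.209\\
9&23&23, 37, 47, 59, 71&0.146\\
14&61&61, 79, 97, 113, 127, 149&0.073
\end{tabular}
\medskip
\caption{The bounds in Lemma \ref{lem:weight}(ii).}\label{tab:B}
\end{table}

\begin{proof} The function $w$ is decreasing and convex. It satisfies $w(u)\le1/(u-1)$ and $w(u)\le 2w(2u-1)$, and also $w(cu)\le w(u)/c$ for $c\ge1$.

Let $u_1<\dots<u_r$ be the separated set. The first $k$ of these primes have $2^k$ subset sums, so
\begin{equation}\label{eq:partial} u_1+\dots+u_k\ge d(2^k-1)\qquad(1\le k\le r). \end{equation}
Suppose that $y_1,\dots,y_r>1$ satisfy $\sum_{j\le k}y_j\le\sum_{j\le k}u_j$ for every $k\le r$. By convexity and partial summation,
\begin{equation}\label{eq:major} \sum_{j\le r}\bigl(w(y_j)-w(u_j)\bigr)\ge\sum_{j\le r}|w'(u_j)|(u_j-y_j)\ge0, \end{equation}
because $|w'(u_j)|$ decreases with $j$.

For (i), take $y_j=2^{j-1}d$. An adjoined prime exceeds $u_r$, and $u_r\ge d\max\{r,(2^r-1)/r\}$. Hence
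\[ w(U)\le\left(2-2^{1-r}+\min\left\{\frac1r,\frac{r}{2^r-1}\right\}\right)w(d). \]
The factor in front is largest at $r=4$, where it equals $17/8$.

In each row of Table \ref{tab:B}, we have $g_1=z$, and $g_{j+1}$ is the least prime that is at least $g_j+d$. Thus $u_j\ge g_j$ whenever both are defined. Each row also satisfies $g_1+\dots+g_t\le d(2^t-1)$ and $g_{j+1}\le 2g_j-1$. We claim that
\begin{equation}\label{eq:B} w(U)\le\sum_{j\le t}w(g_j)+w(g_t)+2w(2^td). \end{equation}
If $r\ge t$, apply \eqref{eq:major} with $y_j=g_j$ for $j\le t$ and $y_j=2^{j-1}d$ for $j>t$, as \eqref{eq:partial} permits. An adjoined prime contributes at most $w(g_t)$. If $r<t$, an adjoined prime contributes at most
\[ w(g_r)\le w(g_{r+1})+\dots+w(g_t)+w(g_t), \]
by repeated use of $w(g_j)\le2w(g_{j+1})$. This proves \eqref{eq:B}. The last column of the table is an upper bound for its right-hand side.
\end{proof}

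\subsection{Producing an interval}\label{sec:scan}
Fix an even number $n$. A \emph{starting triple} $(a_0,L_0,G_0)$ consists of an even prefix $a_0$ of $n$, a positive integer $L_0$ and a real number $G_0$, such that
\begin{itemize}
\item every prime factor of $n/a_0$ is at least $5$;
\item $\Sigma(a_0)$ contains $L_0+1$ consecutive integers;
\item $a_0$ has mesh at most $G_0$.
\end{itemize}
Beginning with $G_0$, Lemma \ref{lem:mesh} assigns a mesh bound $G$ to each longer prefix in turn. Call a prime factor of $n/a_0$ \emph{narrow} if part (i) of the lemma applies when that prime is reached, and \emph{wide} otherwise. A narrow prime leaves $G$ unchanged, and so decreases $G/\sigma$. Therefore \eqref{eq:conserve} gives
\begin{equation}\label{eq:wide} \prod_{\substack{p^e\parallel n\\ p\text{ wide}}}h(p^e)\le1+\frac{G_0}{\sigma(a_0)}. \end{equation}

We now scan the prime factors of $n/a_0$ in increasing order, maintaining a number $L$ which is initially $L_0$. A prime $p\le L+1$, with $p^e\parallel n$, may be \emph{absorbed}. This replaces $L$ by $L\sigma(p^e)$. The narrow primes that are not absorbed are gathered into \emph{blocks} $U_1,U_2,\dots$, at most one of which is open at any time. The rules are as follows.

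\begin{itemize}
\item A wide prime is put on a waiting list.
\item Suppose we reach a narrow prime $q$ while no block is open. We first absorb waiting primes, smallest first, for as long as this is possible. If the list is then empty and $q\le L+1$, we call $q$ a \emph{candidate} and absorb it. Otherwise we open a new block containing $q$.
\item Suppose we reach a narrow prime while a block $U$ is open. We add the prime to $U$. If now
\[ \delta=\Bigl|\sum_{u\in U}\epsilon_uu\Bigr|\le L+1 \]
for some $\epsilon_u\in\{0,\pm1\}$, not all zero, we fix one such choice and close $U$. If $\delta>0$, we replace $L$ by $(1+\delta)L$. If $\delta=0$, we replace $L$ by $2L$, and we choose a prime $u\in U$ with $\epsilon_u\ne0$ to be the \emph{pivot} of $U$.
\end{itemize}

Let $L_j$ be the value of $L$ while $U_j$ is open, so that $L_{j+1}\ge2L_j$. The first prime in $U_j$ exceeds $L_j+1$, either by the second rule directly or because a smaller prime could not be absorbed. It follows that a closed block has at least two elements. It also follows that Lemma \ref{lem:weight} applies to $U_j$ with $d=L_j+2$, or with any smaller $d\ge 2$, whether or not $U_j$ is ever closed. In particular,
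\begin{equation}\label{eq:tail} \sum_{j\ge i}w(U_j)\le\frac{17}{4L_i},\qquad\sum_{j\ge i}\frac1{L_j}\le\frac2{L_i}. \end{equation}

At any stage, let $V_j$ be the product of the prime powers absorbed since $U_j$ was closed. The values of $L$, $G$ and $V_j$ \emph{at a candidate} $q$ are their values just before $q$ is absorbed. Call $q$ \emph{successful} if these values satisfy
\begin{equation}\label{eq:s1} qG\le L+1 \end{equation}
and
\begin{equation}\label{eq:s2} L_j\tau(V_j)\ge q_j-1\quad\text{for every closed block $U_j$ having a pivot $q_j$}. \end{equation}

\begin{lem}\label{lem:interval} Let $q$ be a candidate at which \eqref{eq:s2} holds, and let $a$ be the prefix of $n$ formed by the primes below $q$. Then $\Sigma(a)$ contains $L+1$ consecutive integers.
\end{lem}
\begin{proof} At any stage of the scan, let $A$ be $a_0$ times the product of the prime powers $p^e\parallel n$ for which $p$ has been absorbed or lies in a closed block. At the candidate $q$ we have $A=a$. Let $D$ be the product of the pivots chosen so far, and let $D_j$ be the product of those chosen before $q_j$. We claim that $\Sigma(A)$ always contains a translate of
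\begin{equation}\label{eq:T} \sum_jD_jX_j+D[0,L],\qquad\text{where}\quad X_j=\sum_{d\mid V_j}d\,[0,L_j], \end{equation}
and that $\max X_j\le L/2$. Here $j$ runs over the blocks that have pivots.

This is true at the start. If a prime $p\le L+1$ is absorbed, then
\[ \Sigma(Ap^e)=\sum_{i=0}^ep^i\,\Sigma(A)\quad\text{and}\quad\sum_{i=0}^ep^i[0,L]=[0,L\sigma(p^e)], \]
so the claim is preserved.

If a block $U$ is closed, the new set of divisor sums contains $\Sigma(A)+\sum_{u\in U}u\,\Sigma(A)$. In the first summand we use all of \eqref{eq:T}, and in the others we use only $D[0,L]$. For $y\in[0,L]$, give $u$ the coefficient $y$, $L-y$ or $0$, according as $\epsilon_u=1$, $-1$ or $0$. This shows that $\sum_uu[0,L]$ contains a translate of $\delta[0,L]$. If $\delta>0$, the claim follows from
\[ [0,L]+\delta[0,L]=[0,(1+\delta)L]. \]
If $\delta=0$ and the pivot is $v$, the same device applied to $U\setminus\{v\}$ gives a translate of $v[0,L]$. Together with the summand belonging to $v$ itself, this gives $v[0,2L]$. We thus add a term $Dv[0,2L]$ to \eqref{eq:T}, and the old term $D[0,L]$ becomes the new $D_jX_j$. The claim follows.

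The set $X_j$ is a sum of $L_j\tau(V_j)$ sets $\{0,d\}$ with $q_j\nmid d$. By \eqref{eq:s2} and the Cauchy--Davenport theorem, it meets every residue class modulo $q_j$. Hence $X=\sum_jD_jX_j$ meets every class modulo $D$, and the set \eqref{eq:T} contains $[\max X,DL]$. If there are no pivots, this interval is $[0,L]$. Otherwise, since all pivots are at least $5$, we have $D\ge5$ and $\max X\le\frac L2\sum_jD_j\le DL/8$. The interval then has more than $L+1$ elements.
\end{proof}

Call an even prefix $a$ of $n$ \emph{full} if $P^+(a)\ge11$, $\sigma(a)\ge480$, the mesh of $a$ is at most $\sigma(a)/120$, and
\begin{equation}\label{eq:full} \Sigma'(a)\text{ contains every integer $y$ with }|2y-s(a)|\le\tfrac3{10}\sigma(a). \end{equation}

\begin{lem}\label{lem:success} Let $q\ge11$ be a successful candidate, with $q^e\parallel n$. Let $a$ be the prefix formed by the primes below $q$, and suppose that $\sigma(a)\ge40$. Then $b=aq^e$ is full.
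\end{lem}
\begin{proof} We have $\sigma(b)\ge(q+1)\sigma(a)\ge480$. Since $q$ is narrow, both $b$ and $b/q$ have mesh at most $G$, and
\[ G\le\frac{\sigma(a)}{q-1}\le\frac{\sigma(b)}{120}. \]
By Lemma \ref{lem:interval} and \eqref{eq:s1}, the set $\Sigma(a)$ contains an interval $I$ of at least $qG$ integers. So $I+q\,\Sigma'(b/q)$ is an interval, and by \eqref{eq:rec} it lies in $\Sigma'(b)$. Since $I\subset[0,\sigma(a)]$ and $s(b)=\sigma(a)+q\,s(b/q)$, we obtain
\[ \Sigma'(b)\supset[\sigma(a),\,s(b)-\sigma(a)]. \]
Finally, \eqref{eq:def} gives $s(b)\ge\frac{119}{240}\sigma(b)$, and so
\[ s(b)-2\sigma(a)\ge\left(\tfrac{119}{240}-\tfrac16\right)\sigma(b)>\tfrac3{10}\sigma(b).\qedhere \]
\end{proof}

The next lemma shows that if no candidate succeeds, then the narrow primes have small weight.

\begin{lem}\label{lem:failure} Suppose that no candidate is successful. Let $K\ge2$ be an integer, and let $M_1,M_2,\dots$ be positive numbers. Assume that at every candidate,
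\begin{enumerate}
\item $L/G$ is at least $K$ times the product of the earlier candidates, and
\item $L_j\tau(V_j)\ge M_j$ for each closed block $U_j$.
\end{enumerate}
Then the narrow primes have total weight at most
\begin{equation}\label{eq:budget} \sum_jw(U_j)+\sum_j\frac1{M_j}+\frac1{K-1}. \end{equation}
\end{lem}
\begin{proof} Every narrow prime either lies in a block or is a candidate. By (i) and induction, the $k$th candidate to violate \eqref{eq:s1} exceeds $K^k$, and so has weight at most $K^{-k}$. These candidates contribute at most $1/(K-1)$.

Now suppose that the inequality in \eqref{eq:s2} for the block $U_j$ fails at exactly $f\ge1$ candidates. Absorbing a candidate at least doubles $\tau(V_j)$. Applying (ii) at the first of these candidates, we find from the last of them that $q_j-1>2^{f-1}M_j$. All $f$ candidates exceed $q_j$, so their total weight is at most $f/(2^{f-1}M_j)\le1/M_j$.
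\end{proof}

Condition (ii) always holds with $M_j=L_j$. Condition (i) holds whenever $K\le L_0/G_0$. Indeed, a wide prime power $p^e$ multiplies $G$ by at most $p^e$, and it has multiplied $L$ by $\sigma(p^e)$ before the next candidate is reached.

\subsection{Existence of full prefixes}
We apply the scan in two settings. In the first, a fairly long interval is already available.

\begin{lem}\label{lem:long} Let $(a_0,L_0,G_0)$ be a starting triple with $P^+(a_0)\ge7$, $L_0\ge120$ and $L_0\ge30G_0$. If $h(n/a_0)\ge1.13$, then $n$ has a full prefix larger than $a_0$.
\end{lem}
\begin{proof} If not, then by Lemma \ref{lem:success} no candidate is successful. Apply Lemma \ref{lem:failure} with $K=30$ and $M_j=L_j$. By \eqref{eq:tail}, the narrow primes have weight at most
\[ \frac{17}{480}+\frac2{120}+\frac1{29}<0.087. \]
Since $G_0\le L_0/30\le\sigma(a_0)/30$, it follows from \eqref{eq:wide} that $h(n/a_0)\le\frac{31}{30}e^{0.087}<1.13$. This is a contradiction.
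\end{proof}

For the rest of \S\ref{sec:half}, let $a_0$ be the largest prefix of $n$ in which each prime $p$ is at most $1+\sigma(a)$, where $a$ is the prefix formed by the primes below $p$. Put $S=\sigma(a_0)$. Then $a_0$ is even, and every prime factor of $n/a_0$ exceeds $S+1$. By Lemma \ref{lem:mesh}(i), $a_0$ has mesh at most $1$, so that
\begin{equation}\label{eq:practical} \Sigma(a_0)=[0,S],\qquad\Sigma'(a_0)=[0,s(a_0)],\qquad S\ge2a_0-1. \end{equation}

\begin{prop}\label{prop:key} If $S$ is odd and
\begin{equation}\label{eq:hyp} h(n/a_0)\ge\frac32\left(1+\frac1S\right), \end{equation}
then $n$ has a full prefix.
\end{prop}

\begin{proof} Since $\sigma(6)$ is even, we have $S=3$, $S=7$ or $S\ge15$. Run the scan from the triple $(a_0,S,1)$. By \eqref{eq:wide} and \eqref{eq:hyp}, the narrow primes have total weight at least
\begin{equation}\label{eq:target} \log\tfrac32>0.405. \end{equation}

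Let $p_1<p_2<\cdots$ be the prime factors of $n/a_0$. The prime $p_1$ is wide. Let $z$ be the first narrow prime, and write $a_0m$ for the prefix formed by the primes below $z$. By \eqref{eq:conserve}, the narrowness of $z$ is equivalent to
\begin{equation}\label{eq:z} h(m)\frac z{z-1}\ge1+\frac1S. \end{equation}
In particular, the primes dividing $mz$ have weight at least $\log(1+1/S)$. We record that $\log\frac43=0.2876\ldots$ and $\log\frac87=0.1335\ldots$.

\vskip 5pt
\noindent\textsc{Case 1}: Suppose that $S=3$ and that $m$ is a prime power.

By \eqref{eq:z}, we have $m=5^e$ and $z\in\{7,11,13\}$, with $e\ge2$ unless $z=7$. So $n$ has a prefix $a=2\cdot5^ez^f$ which is a multiple of $a^*=70$, $550$ or $650$ and has the same prime factors as $a^*$. A direct calculation gives
\[ \Sigma(70)\supset[5,139],\qquad\Sigma(550)\supset[21,270],\qquad\Sigma(650)\supset[23,304]. \]

Let $p\in\{5,z\}$. Each residue class modulo $p$ contains a sum, not exceeding $4(p-1)$, of distinct divisors of $a^*$ prime to $p$. For $p=5$, use $0,1,2,3$ together with $9$ or $14$. For $p=z$, use the least nonnegative residues, with these exceptions: take $11$ for $4$ modulo $7$; take $15$ and $31$ for $4$ and $9$ modulo $11$; and take $17$ and $35$ for $4$ and $9$ modulo $13$. Consequently, if $a^*\mid A$ and $\Sigma(A)\supset[u,u+L]$, then
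\[ \Sigma(Ap)\supset[pu+4(p-1),\,pu+pL]. \]
Passing from $A$ to $Ap$ thus multiplies $L-4$ by $p$. It follows that $\Sigma(a)$ contains $L+1$ consecutive integers, where $L\ge130a/a^*$ if $z=7$, and $L\ge245a/a^*$ otherwise.

By Lemma \ref{lem:mesh}, $a$ has mesh at most $(5^e+3)/4$. This is at most $2a/a^*$ if $z=7$, and at most $7a/a^*$ otherwise. Moreover, $h(n)\ge3$ by \eqref{eq:hyp}, while $h(a)<\frac32\cdot\frac54\cdot\frac76$. So $h(n/a)>1.37$, and Lemma \ref{lem:long} provides a full prefix.

\vskip 5pt
\noindent\textsc{Case 2}: Suppose that we are not in Case 1.

The block $U_1$ opens at $z$, because $p_1>S+1$ is still waiting at that point. Every candidate therefore comes after $p_1$ and at least two further primes. So if some candidate is successful, Lemma \ref{lem:success} applies and we are done. Assume that none is.

The mesh bound for $a_0m$ is at most $S\sigma(m)/(z-1)$, since $z$ is narrow. Before any candidate is reached, $U_1$ has been closed and all of $m$ has been absorbed, and these steps multiply $L$ by at least $2\sigma(m)$. Later wide primes do not decrease $L/G$, as noted after Lemma \ref{lem:failure}. Next, if $m'$ is the part of $m$ absorbed before $U_j$ opens, then $L_j\ge2^{j-1}S\sigma(m')$, and $m/m'$ divides $V_j$ at every later candidate. We may therefore apply Lemma \ref{lem:failure} with
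\begin{equation}\label{eq:KM} K=2(z-1),\qquad M_j=\max\{L_j,\ 2^{j-1}S\tau(m)\}. \end{equation}

We divide into the nine subcases of Table \ref{tab:cases}. The entries in its last three columns are lower bounds. Bounds referring to blocks that do not exist are to be ignored.

\begin{table}[ht]
\begin{tabular}{cllrrl}
&$S$&condition&$z$&$\tau(m)$&$L_1,L_2,\dots$\\\hline
(a)&$3$&$p_1\le7,\ p_2\le37$&13&4&3, 432\\
(b)&$3$&$p_1\le7,\ p_2\ge41$&43&8&3, 36\\
(c)&$3$&$p_1\ge11,\ z\le41$&19&16&3, 6, 30240\\
(d)&$3$&$11\le p_1\le23,\ z\ge43$&43&16&3, 6, 12, 120\\
(e)&$3$&$p_1\ge29$&89&$2^{14}$&3, 6, 12, 24\\
(f)&$7$&$p_1\le13$&13&2&7, 168\\
(g)&$7$&$17\le p_1\le29$&23&4&7, 14, 288\\
(h)&$7$&$p_1\ge31$&53&32&7, 14, 28\\
(i)&$\ge15$&&19&2&15
\end{tabular}
\medskip
\caption{The subcases of Case 2.}\label{tab:cases}
\end{table}

To verify these entries, we use \eqref{eq:z} and the inequality $L_{j+1}\ge2L_j$. We also use the fact that $L\ge p_1^2-1$ once $p_1$ has been absorbed.

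\begin{itemize}
\item In (a) and (b) we have $p_2\mid m$. Also $p_2\ge11$, since $7$ is narrow when it follows $5$. After $U_1$ closes we have $L\ge6$, and absorbing $p_1$ gives $L\ge36$. In (a), we then absorb $p_2$ and get $L\ge432$. In (b), the inequality $w(\{5,41,43\})<0.272$ shows that $m$ has at least three distinct prime factors.

\item Suppose that $S=3$ and $p_1\ge11$. Since $w(\{11,13,17,23\})<0.281$, either $m$ has at least four distinct prime factors, or $m$ is composed of $11,13,17$ and $z=19$. In the latter case all three exponents exceed $1$, because
\[ w(\{11,13,17,19\})+\log(1-17^{-2})<0.287. \]
So $z\ge19$ and $\tau(m)\ge16$.

\item The primes from $17$ to $41$ have weight less than $0.280$. So in (c) we have $p_1\le13$, and $p_1$ is absorbed before $U_3$ opens. At that moment $L$ becomes at least $120$, and the rest of $m$ is absorbed too. Hence $L_3\ge10\sigma(m)\ge10\cdot12\cdot14\cdot18$.

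\item In (d), the prime $p_1$ is absorbed before $U_4$ opens. For (e), note that the fourteen primes from $29$ to $83$ have weight less than $0.286$.

\item In (f), absorbing $p_1$ after $U_1$ gives $L\ge14\cdot12$. In (g), we have $w(\{17,19\})<0.115$, and $p_1$ is absorbed before $U_3$ opens. For (h), note that the five primes from $31$ to $47$ have weight less than $0.130$. In (i), we have $z>p_1\ge17$.
\end{itemize}

It remains to estimate \eqref{eq:budget}. We bound the first few blocks by Lemma \ref{lem:weight} and the others by \eqref{eq:tail}. Lower bounds for $\min U_2$ and $\min U_3$ come from the fact that a closed block contains at least two primes. By \eqref{eq:KM}, the sum of the $1/M_j$ is always at most $2/(S\tau(m))$. In (a), (c) and (f), we do better by using $M_j\ge L_j$ for the later blocks. The resulting upper bounds are shown in Table \ref{tab:total}.

\begin{table}[ht]
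\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cllll}
&$\sum w(U_j)$&$\sum1/M_j$&$\frac1{K-1}$&total\\\hline
(a)&$B(5,13)+\frac{17}{1728}$&$\frac1{12}+\frac2{432}$&$\frac1{23}$&0.399\\
(b)&$B(5,43)+\frac{17}{144}$&$\frac1{12}$&$\frac1{83}$&0.341\\
(c)&$B(5,19)+B(8,29)+\frac{17}{120960}$&$\frac1{48}+\frac1{96}+\frac2{30240}$&$\frac1{35}$&0.401\\
(d)&$B(5,43)+B(8,53)+B(14,61)+\frac{17}{480}$&$\frac1{24}$&$\frac1{83}$&0.389\\
(e)&$B(5,89)+B(8,101)+B(14,61)+\frac{17}{96}$&$2^{-14}$&$\frac1{175}$&0.395\\
(f)&$B(9,13)+\frac{17}{672}$&$\frac1{14}+\frac2{168}$&$\frac1{23}$&0.362\\
(g)&$B(9,23)+\frac{17}{120}+\frac{17}{1152}$&$\frac1{14}$&$\frac1{43}$&0.398\\
(h)&$B(8,53)+B(14,61)+\frac{17}{112}$&$\frac1{112}$&$\frac1{103}$&0.343\\
(i)&$\frac{17}{60}$&$\frac1{15}$&$\frac1{35}$&0.379
\end{tabular}
\medskip
\caption{Upper bounds for the weight of the narrow primes.}\label{tab:total}
\end{table}

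Each total contradicts \eqref{eq:target}. So some candidate is successful, and the proposition follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:half}] Suppose that $n$ is an even Zumkeller number which is not half-Zumkeller, and define $a_0$ and $S$ as above.

If $S$ were even, then by \eqref{eq:practical} we could split both the divisors of $a_0$ and its proper divisors into equal halves. Multiplying the first splitting by each proper divisor of $n/a_0$, and the second by $n/a_0$, would split the proper divisors of $n$. So $S$ is odd.

Apply Lemma \ref{lem:top} with $a=a_0$. Since $\Sigma'(a_0)=[0,s(a_0)]$, the number $x$ in that lemma satisfies
\[ |x|\ge s(a_0)+2\ge\frac{S+3}2. \]
Hence $h(n/a_0)\ge1+\frac{S+3}{2S}$, which is \eqref{eq:hyp}. By Proposition \ref{prop:key}, $n$ has a full prefix. Let $a$ be the largest one.

By \eqref{eq:full}, the set $\Sigma(a)$ contains $L+1$ consecutive integers for some $L\ge\sigma(a)/4\ge120$. Applying Lemma \ref{lem:long} to the triple $(a,L,\sigma(a)/120)$, we deduce from the maximality of $a$ that $h(n/a)<1.13$. Now Lemma \ref{lem:top} supplies an $x$ with $|x|<0.13\,\sigma(a)$, and \eqref{eq:full} shows that $(x+s(a))/2\in\Sigma'(a)$. So $n$ is half-Zumkeller after all.
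\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

Write $n_y$ for the largest divisor of $n$ with no prime factor exceeding $y$. We need three known results. The first is Tenenbaum's form \cite{tenenbaum99} of the Kubilius model.

\begin{lem}\label{lem:kub} Let $2\le y\le x$ and $u=\log x/\log y$. Uniformly for all sets $\mathcal A$ of natural numbers with no prime factor exceeding $y$,
\[ \#\{n\le x:n_y\in\mathcal A\}=x\prod_{p\le y}\left(1-\frac1p\right)\sum_{a\in\mathcal A}\frac1a+O(xu^{-u}+x^{1/2}). \]
\end{lem}

The second is \cite[Theorem 07]{HT}.

\begin{lem}\label{lem:smooth} There is an absolute constant $c>0$ such that, for $2\le z\le v\le x$, the number of $n\le x$ with $n_z>v$ is $\ll x\exp(-c\log v/\log z)$.
\end{lem}

Call $d=r_1\cdots r_k$, with primes $r_1\le\dots\le r_k$, \emph{$t$-dense} if $r_j\le t\,r_1\cdots r_{j-1}$ for every $j$. The third result is due to Saias \cite{saias}, sharpening work of Tenenbaum \cite{tenenbaum86}.

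\begin{lem}\label{lem:saias} For $v,t\ge2$, the number of $t$-dense $d\le v$ is $\ll v\log t/\log v$.
\end{lem}

If a prefix of $n$ is a Zumkeller number, then so is $n$. We show that the converse is nearly true for the prefix $n_y$. The size argument we use extends an observation of Peng and Bhaskara Rao \cite{PR}, who considered a single additional prime.

\begin{lem}\label{lem:late} For large $y$ and $x\ge y^2$, the number of Zumkeller numbers $n\le x$ for which $n_y$ is not a Zumkeller number is $\ll x(\log\log y)^3/\log y$.
\end{lem}
\begin{proof} Put $Y=\log\log y$. On $n\le x$, the mean of $\sum_{p\mid n,\,p>y}1/p$ is $O(1/y)$, and the mean of $2^{\#\{p\le y:\,p\mid n\}}$ is $O(\log y)$. After discarding $O(x/\log y)$ integers, we may therefore assume that
\[ \sum_{p\mid n,\ p>y}\frac1p\le y^{-1/2}\quad\text{and}\quad\#\{p\le y:p\mid n\}\le3Y. \]

Let $a\le y^{1/3}$ be a prefix of $n$, and put $b=n/a$. Then $a$ is a prefix of $n_y$, and so is not a Zumkeller number. The signed sum in Lemma \ref{lem:top} is thus nonzero, which gives $h(b)\ge1+1/\sigma(a)$. Hence
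\[ \frac1{2\sigma(a)}\le\log h(b)\le\sum_{p\mid b}\frac2p\le\frac{6Y}{P^-(b)}+2y^{-1/2}. \]
Since $\sigma(a)\ll aY$, it follows for large $y$ that $P^-(b)\le Y^3a$.

Multiply together the prime factors of $n$, with multiplicity and in increasing order, until the product $d$ first exceeds $y^{1/3}$. This does happen, since $n\ne n_y$. By the last paragraph, $d$ is $Y^3$-dense and $d\le Y^3y^{2/3}\le y$.

Put $z=y^{1/Y^2}$. If $P^+(d)\le z$, then $n_z>y^{1/3}$, and there are $O(x/\log y)$ such $n$ by Lemma \ref{lem:smooth}. Otherwise, $n/d$ has no prime factor up to $z$. By the upper bound sieve, followed by Lemma \ref{lem:saias} and partial summation, the number of these $n$ is
\[ \ll\frac x{\log z}\sum_{\substack{y^{1/3}<d\le y\\ d\text{ is $Y^3$-dense}}}\frac1d\ll\frac{xY^2\log Y}{\log y}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}] By Lemma \ref{lem:kub}, the integers $n$ for which $n_y$ is a Zumkeller number have a density $\beta_y$. These densities are nondecreasing in $y$, and so tend to a limit $\beta$. We have $\beta\ge\beta_3>0$, since $6$ is a Zumkeller number. Letting $x\to\infty$ in Lemma \ref{lem:late} shows that
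\[ \beta-\beta_y\ll\frac{(\log\log y)^3}{\log y}. \]
For large $x$, take $y=x^{1/\log\log x}$. By Lemmas \ref{lem:kub} and \ref{lem:late}, the number of Zumkeller numbers in $[1,x]$ is
\[ \beta_yx+O\left(\frac{x(\log\log y)^3}{\log y}\right)=\beta x+O\left(\frac{x(\log\log x)^4}{\log x}\right). \]

The same argument applies to the even Zumkeller numbers, since $n$ and $n_y$ have the same parity. By Theorem \ref{thm:half}, these are exactly the even half-Zumkeller numbers. An odd half-Zumkeller number has $s(n)$ even, hence $\sigma(n)$ odd, and so it is a square. There are at most $\sqrt x$ of these in $[1,x]$, and the second assertion follows.
\end{proof}

\section{Concluding remarks: A sufficient condition}\label{sec:remarks}

A Zumkeller number must have $\sigma(n)$ even and $\sigma(n)\ge2n$. Replacing $2$ by a larger constant does not make these conditions sufficient. Indeed, if $a$ is a square and $p>\sigma(a)$ is an odd prime, then $\sigma(ap)$ is even. But every signed sum of the divisors of $a$ is odd, so $ap$ is not a Zumkeller number by Lemma \ref{lem:top}, however large $h(a)$ may be. For even $n$, this obstruction disappears when the least odd prime factor already makes $\sigma(n)$ even.

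\begin{prop} Let $n$ be even, with $\sigma(n)\ge3n$. If the least odd prime factor of $n$ occurs to an odd power, then $n$ is both a Zumkeller number and a half-Zumkeller number. In particular, this holds when $n$ is squarefree.
\end{prop}
\begin{proof} Define $a_0$ and $S$ as in \S\ref{sec:half}. If $a_0$ is not a power of $2$, then $S$ is even, and $a_0$ is a Zumkeller number by \eqref{eq:practical}. If $a_0$ is a power of $2$, then $h(a_0)=2S/(S+1)$, so \eqref{eq:hyp} holds and $n$ has a full prefix $a$. Here $s(a)$ is even, so \eqref{eq:full} shows that $a$ is half-Zumkeller, and hence a Zumkeller number.

In either case a prefix of $n$ is a Zumkeller number, and therefore so is $n$. By Theorem \ref{thm:half}, $n$ is also half-Zumkeller.
\end{proof}

\end{document}
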